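\documentclass[rmp,a4paper,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tO}{\tilde O}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Modularity of the networked seceder model:\\Rigorous bounds and a scaling law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the networked seceder model an agent copies the ties of a peripheral agent and then randomizes a fraction $p$ of them. Simulations indicate that this gives a larger modularity than that of random graphs with the same degrees. We prove this for small $p$ and large mean degree $k$, and show that the ratio is unbounded. For fixed $k$ it is at least of order $\sqrt{\ln(1/p)}$, however peripherality is measured. For $k=N^\alpha$, with $\alpha<2/3$ and $1/\alpha$ not an integer, the modularity is of exact order $(pk)^{-1/2}$, against $k^{-1/2}$ for the random graphs. In this second regime all agents are equally peripheral, so the excess is due to copying alone. We also derive the degree variance and the clustering coefficient.
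\end{abstract}

\maketitle

\section{Introduction}

Can a social network divide into groups when its members have no attributes that tell them where to belong? Gr\"onlund and Holme~\cite{gh} proposed a mechanism for this, a network version of the seceder model~\cite{sec}. Their main evidence was the modularity $Q$~\cite{ng}. At mean degree $k=6$ and rewiring probability $p=0.1$ they measured $Q\approx0.64$, well above the value for random graphs with the same degrees. They also saw that both values fall with $k$, and left open how $Q$ should be rescaled.

Later work has shown why the comparison matters. Random graphs have a substantial modularity of their own~\cite{gsa}, of order $k^{-1/2}$~\cite{rb,ms}. In fact every sparse graph with a reasonable degree sequence reaches this order~\cite{aks}. For preferential attachment the modularity lies between the orders $k^{-1/2}$ and $\sqrt{\ln k/k}$~\cite{rs}, and larger values have been proved for models with a built-in geometry or partition (see Ref.~\cite{survey} for a review). For local rules without attributes, such as triadic closure and copying, the evidence for an excess is mainly numerical~\cite{bdif,vaz}. Other properties of copying models have been treated analytically~\cite{ia,bdl,dey}. The closest of these works is Ref.~\cite{bdl}, from which we borrow the idea of reading the graph off the genealogy of the copies. That model has no selection and no random new ties, and it does not conserve the number of edges.

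We know of no earlier theorem on the networked seceder model. In this paper we prove that its modularity exceeds the random reference by an unbounded factor (Theorem~\ref{th:fixed}). For growing degree we determine this factor up to absolute constants (Theorem~\ref{th:grow}), which gives the missing rescaling.

\section{Preliminaries}

\subsection{Notations}

Graphs are simple, with a vertex set $V$ of size $N$, $M$ edges and mean degree $k=2M/N$. The adjacency matrix is $A$, and $\bar A=A+I$. Vertex $v$ has neighborhood $\Gamma(v)$, degree $d_v$ and excess degree $\delta_v=d_v-k$. We put $\theta=1-p$ and $\kappa=k/N$. Averages over $V$ are written $\av{\cdot}$, the unit vectors are $e_v$, and $\one$ is the all-ones vector. A prime on a time-dependent quantity marks its value after one more step. The letters $c$ and $C$ stand for positive absolute constants.

\subsection{The model}\label{sec:model}

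One step of the model of Ref.~\cite{gh} is as follows.
\begin{enumerate}
\item Draw three distinct vertices uniformly and let $i$ be the least central, breaking ties uniformly. In a connected graph this is the one of largest eccentricity (maximal distance to another vertex). In a disconnected graph smaller components take precedence.
\item Draw $j$ uniformly from $V$ and let $U=(\Gamma(i)\cup\{i\})\setminus\{j\}$. Replace $\Gamma(j)$ by a set $S$ of $d_j$ vertices. Fill $S$ first with $i$ (unless $i=j$), then with uniformly chosen members of $U$, and, if $U$ runs out, with uniformly chosen other vertices.
\item Mark each edge of $j$ independently with probability $p$. Detach the marked edges and reattach them to distinct, uniformly chosen non-neighbors of $j$.
\end{enumerate}
The treatment of $j\in\Gamma(i)\cup\{i\}$ and the simultaneous reattachment are our conventions. A \textit{selection rule} is any way of drawing $i$ from the current graph such that each vertex has probability at most $3/N$. Step 1 is an example, which we call the \textit{seceder rule}.

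A vertex is an \textit{error} of the step if it belongs to exactly one of $U$ and the new $\Gamma(j)$. If $\ell$ edges are marked, then
\begin{equation}\label{eq:err}
\text{number of errors}\le|\delta_i|+|\delta_j|+1+2\ell .
\end{equation}

Condition on the graph and on $i$ and $j$. A vertex outside $S\cup\{j\}$ ends up adjacent to $j$ with probability $\omega=\E[\ell/(N-1-d_j+\ell)]$, which lies between $pd_j/(N-1)$ and $d_j/(N-1)$. As $d_j$ is conserved, a vertex in $S$ does so with probability $\omega+\lambda$, where $\lambda=1-(N-1)\omega/d_j\in[0,\theta]$. (For $d_j=0$ or $N-1$ put $\lambda=0$ and $\omega=d_j/(N-1)$.) Let $a_0$ and $\rho_0$ be the probabilities of belonging to $S$ for a vertex in $U\setminus\{i\}$ and for one outside $U\cup\{j\}$. If the class in question is empty, put $a_0=1$ or $\rho_0=0$, respectively. For $v\ne i,j$ we get
\begin{equation}\label{eq:row}
\Pr(A'_{jv}=1)=\beta A_{iv}+\rho,\qquad\beta=\lambda(a_0-\rho_0),\quad\rho=\omega+\lambda\rho_0 .
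\end{equation}
Since $\rho_0\le a_0$ and $\rho_0\le d_j/(N-1)$,
\begin{equation}\label{eq:br}
0\le\beta\le\theta,\qquad\frac{pd_j}{N-1}\le\rho\le\frac{d_j}{N-1},\qquad\rho=\omega\le\frac{pd_j}{N-1-d_j}\ \text{ if }d_j\le d_i .
\end{equation}

\subsection{Detecting communities}

The modularity $Q$ is the maximum, over partitions of $V$, of $(2M)^{-1}\sum(A_{uv}-d_ud_v/2M)$, where the sum runs over ordered pairs in the same part. Define
\[
q(x)=\frac1{4M}\Big[x^TAx-\frac{(d^Tx)^2}{2M}\Big].
\]
This is unchanged when a constant is added to $x$. For $\sigma\in\{\pm1\}^V$ it is the score of the corresponding bipartition. We have
\begin{equation}\label{eq:q}
q(x)-\frac1{2k}\le Q\le2\max_\sigma q(\sigma)\qquad\text{for all }x\in[-1,1]^V .
\end{equation}
The left inequality follows by rounding the entries of $x$ independently, since $\sum_vd_v^2\le kN^2$. The right one, due to Dinh and Thai (see Ref.~\cite{survey}), follows by giving independent random signs to the parts of an optimal partition.

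Our lower bounds come from small groups of vertices that share their neighbors. Fix disjoint groups of at most $2m$ vertices each, where $1\le m\le k$. Call a vertex \textit{ordinary} if its degree is at most $2k$. Call an edge \textit{supported} if both ends are ordinary and one end has at least $m/2$ ordinary neighbors in the group of the other. The next lemma adapts the hyperplane rounding~\cite{gw} argument of Ref.~\cite{rst} to groups.

\begin{lemma}\label{le:groups}
If $H$ edges are supported, then $Q\ge\dfrac{H}{16\pi M}\sqrt{\dfrac mk}-\dfrac{4k}N-\dfrac1{2k}$.
\end{lemma}

\pf Take an orthonormal vector $e_g$ for each group $g$. If $v$ is ordinary and has $n_{vg}$ ordinary neighbors in $g$, put
\[
a_v=\tfrac12e_{g(v)}+\frac1{4\sqrt{mk}}\sum_gn_{vg}e_g ,
\]
omitting the first term if $v$ has no group. Put $a_v=0$ for the other vertices. As $\sum_gn_{vg}^2\le4mk$, we have $|a_v|\le1$. Extend each $a_v$ to a unit vector with a coordinate of its own, and let $\sigma_v$ be the sign of its product with a standard Gaussian vector. For $u\ne v$, $\E\sigma_u\sigma_v=(2/\pi)\arcsin(a_u\cdot a_v)$, which lies between $(2/\pi)a_u\cdot a_v\ge0$ and $a_u\cdot a_v$.

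A supported edge has $a_u\cdot a_v\ge\sqrt{m/k}/16$, so $\E\sigma^TA\sigma\ge H\sqrt{m/k}/4\pi$. Coordinate $g$ of $\sum_vd_va_v$ is at most $2k|g|\sqrt{k/m}$. Hence $\E(d^T\sigma)^2\le8k^3N+kN^2$. Insert both bounds in $\E q(\sigma)$.\eop

\subsection{Conditional uniform graph tests}

The reference for a graph is a uniformly random simple graph with the same degrees, and we call its modularity $Q^*$. We bound $Q^*$ by the standard switching method~\cite{mckay}.

\begin{lemma}\label{le:null}
Fix a degree sequence and $d_*\ge1$, and let $\mu=M^{-1}\sum_{d_v>d_*}d_v$. Then $\E Q^*\le C(k^{-1/2}+d_*^2/M+\mu)$.
\end{lemma}

\pf First let $\mu=0$ and fix $\sigma$. With $m_\pm$ edges inside the two sides and $m_0$ between them, $q=(4m_+m_--m_0^2)/2M^2$. The degrees and $m_+$ determine $m_-$ and $m_0$, and $q$ grows by $2/M$ with each unit of $m_+$.

A switching takes oriented edges $u_1u_2$ and $v_1v_2$, one inside each side, and replaces them by $u_1v_1$ and $u_2v_2$. There are at least $4m_+m_--2m_0d_*^2$ switchings that keep the graph simple, and each outcome arises in at most $(m_0+2)^2$ ways. If $q\ge6d_*^2/M$, then $m_0+2\le M$ and
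\[
4m_+m_--2m_0d_*^2\ge(m_0+2)^2+M^2q\ge(1+q)(m_0+2)^2 .
\]
So lowering $m_+$ by one multiplies the number of graphs by at least $1+q$. For $6d_*^2/M\le y\le1$ this gives $\Pr(q\ge2y)\le(1+y)^{-\lfloor yM/2\rfloor}\le e^{-y^2M/8}$. Take $y=C(k^{-1/2}+d_*^2/M)$; if $y>1$ there is nothing to prove. The probability is then at most $4^{-N}$. A union bound over $\sigma$ and Eq.~(\ref{eq:q}) finish this case.

In general we may assume $\mu\le1/2$. Condition on the edges that meet vertices of degree above $d_*$. The remaining graph is uniform given its degrees, so the first case applies to it. Restoring the edges raises $4m_+m_--m_0^2$ by at most $4\mu M^2$.\eop

\section{The community structure at fixed degree}\label{sec:fixed}

The model is a finite Markov chain, so long-run averages from any initial graph are averages over a stationary distribution.

\begin{theorem}\label{th:fixed}
There are absolute constants $c,C,p_0>0$ with the following property. Fix $0<p\le p_0$ and $k\ge p^{-9}$, and let $N$ be large. For every selection rule, in particular the seceder rule, and every stationary distribution,
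\[
\E Q\ge c\sqrt{\frac{\ln(1/p)}k}\qquad\text{and}\qquad\E Q^*\le\frac C{\sqrt k}.
\]
\end{theorem}

In this section the chain is stationary, $o(1)$ refers to $N\to\infty$, and $\eta=\E\av{|\delta|}/k$. If $\eta$ is small, copies are accurate and we can use Lemma~\ref{le:groups}. If $\eta$ is large, the mismatch of degrees spoils the copies, but it turns out to create modularity by itself.

\subsection{Unequal degrees}

\begin{lemma}\label{le:unequal}
$\E Q\ge cp^2\eta^2-Ck^{-1/2}$.
\end{lemma}

\pf We run $2\lfloor N/100\rfloor$ steps and build two test vectors, starting from $u=\one$ and $x=0$. At step $t$ we set coordinate $j$ of both to zero, divide both by $1-1/N$, and add $\epsilon_t(e_j-\beta e_i)$ to $x$. The number $\epsilon_t\in\{0,1\}$ will be decided from the past and from $i,j$. It can be $1$ only at an \textit{eligible} step, one where $i\ne j$ and $i$ has not been selected in step 1 earlier in the run. All entries thus stay in $[-2,2]$. Put
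\[
R_t=\frac1k\sum_{s\le t}\epsilon_s\rho_s,\qquad S_t=\frac1N\sum_{s\le t}\epsilon_s(1-\beta_s),\qquad r_t=R_t-R_{t-1}\in[0,1/k].
\]
Both $\one^Tu_t-N$ and $\one^Tx_t-NS_t$ are martingales with bounded increments, so they are $O(\sqrt N)$ in mean absolute value.

Consider the forms $u^TAu$, $u^TAx$ and $x^TAx$. Zeroing and dividing multiplies their conditional means by $(1-2/N)/(1-1/N)^2=1-O(N^{-2})$. For a bounded vector $y$ with $y_j=0$, Eq.~(\ref{eq:row}) shows that $(e_j-\beta e_i)^TA'y$ has conditional mean $\rho\one^Ty+O(1)$. The form of $e_j-\beta e_i$ with itself is $O(1)$. Each step changes the forms by $O(d_i+d_j+1)$, which has second moment $O(kN)$, so their martingale parts are $O(N\sqrt k)$ in mean absolute value. At the end of the run, with $R$ the final value of $R_t$,
\[
\frac{u^TAu}{kN}\simeq1,\qquad\frac{u^TAx}{kN}\simeq R,\qquad\frac{x^TAx}{kN}\simeq2\sum_tS_{t-1}r_t .
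\]
Here $\simeq$ allows an error of mean absolute value $O(k^{-1/2})$. We will have $R\le1$. The vector $\tilde x=x-Ru$ then satisfies $u^TA\tilde x/kN\simeq0$ and, because $\sum_tr_t^2\le1/k$,
\begin{equation}\label{eq:schur}
\frac{\tilde x^TA\tilde x}{kN}\simeq2\sum_t(S_{t-1}-R_{t-1})\,r_t .
\end{equation}

In the first half of the run let $\epsilon_t=1$ at the eligible steps with $d_j\le\min(d_i,k)$. By Eq.~(\ref{eq:br}), each raises $S-R$ by at least $p(1-d_j/k)/N-o(1/N)$. Let $g\le p/100$ be the sum of $p(1-d_j/k)/N$ over these steps. The $\lceil N/6\rceil$ vertices of lowest degree carry at least a sixth of $\sum_v(1-d_v/k)_+=N\av{|\delta|}/2k$. With probability at least $0.4$, the vertex $i$ is outside this set and has not been selected before. By stationarity, $\E g\ge cp\eta$.

In the second half let $\epsilon_t=1$ at all eligible steps until $R$ has grown by $g/2$. Before each such step $S-R\ge g/2-o(1)$. An eligible step offers a growth of at least $pd_j/kN$. The conditional means of these offers add up to at least $0.008p\ge g/2$, and their martingale part is $O(k^{-1/2})$. So the target is reached up to an allowed error, and $R\le1$. Up to such an error, Eq.~(\ref{eq:schur}) is at least $g^2/2$.

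Finally choose $a,b$ with $a^2+b^2=1$ such that $y=(au+b\tilde x)/6$ is orthogonal to the final degree vector. Then $y\in[-1,1]^V$ and $\E q(y)\ge c\,\E g^2-Ck^{-1/2}$. Use Eq.~(\ref{eq:q}) and Jensen's inequality.\eop

\subsection{Nearly equal degrees}

We regard the rewired vertex $j$ as a child of $i$. Every vertex then has one ancestor at each earlier time. A \textit{family} consists of the descendants of one vertex at a given starting time.

\begin{lemma}\label{le:equal}
If $\eta\le p$, then $\E Q\ge c\sqrt{\ln(1/p)/k}$.
\end{lemma}

\pf Let $m=\lfloor\ln(1/p)/400\rfloor$, $m_1=100m$ and $T=100\cdot6^{m_1}\le100p^{-1/2}$.

We first show that no rule can keep the families small. Start them at time $0$, and let $\Phi$ be the sum of $1-6^{-\min(n,m_1)}$ over the family sizes $n$. A family of size $n$ grows with probability at most $3n/N$ and shrinks with probability at least $(1-3n/N)n/N$. If $n<m_1$, it contributes at most
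\[
\frac{n6^{-n}}N\Big[\frac52-5\Big(1-\frac{3n}N\Big)\Big]\le-\frac{n6^{-m_1}}N
\]
to the drift of $\Phi$. Larger families contribute at most zero. Since $0\le\Phi\le N$, there is a deterministic time $t\le TN$ at which families smaller than $m_1$ contain on average at most $6^{m_1}N/T=N/100$ vertices.

Next we form groups at time $t$. Place the block $\{v\}$ at each vertex $v$ and undo the steps in reverse order. Undoing a step moves the block at $j$ to $i$ and merges it with any block there. When a block reaches $m$ or more members, it is removed and becomes a group, of size less than $2m$. Fewer than $m$ members of each family remain at time $0$. So the mean number of vertices without a group is at most $N/100+Nm/m_1=N/50$.

Just before a step is undone, and for each of its errors $w$, declare \textit{spoiled} all pairs between the blocks at $j$ and at $w$. These are fewer than $m^2$ pairs. Also declare spoiled the edges at time $t$ that have a non-ordinary end; they number at most $N\av{|\delta|}$. By Eq.~(\ref{eq:err}) a step has on average at most $4\eta k+1+2pk\le7pk$ errors. The mean number of spoiled pairs is therefore at most $8m^2TpkN$.

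Let $uv$ be an edge with $u$ in a group $g$, and suppose that $v\notin g$ is still in a block when $g$ is removed. Suppose also that no pair in $g\times\{v\}$ is spoiled. Each of these pairs then has the same entry of $\bar A$ as the pair formed by the common ancestor of $g$ and the ancestor of $v$. So $v$ is adjacent to all of $g$, these vertices are all ordinary, and $uv$ is supported.

The exceptions are the edges inside groups, the edges with no grouped end, and at most $4m$ edges for each spoiled pair. Thus
\[
\frac{\E H}M\ge1-\frac{2m}k-\Big(\frac1{50}+p\Big)-64m^3Tp\ge\frac12
\]
if $p_0$ is small. Now apply Lemma~\ref{le:groups}.\eop

If $\eta>p$, Lemma~\ref{le:unequal} and $k\ge p^{-9}$ give $\E Q\ge(cp^{-1/2}-C)k^{-1/2}$. Together with Lemma~\ref{le:equal} this proves the first inequality of Theorem~\ref{th:fixed}.

\subsection{The reference networks}

Very large degrees could force a community structure on the reference graph. The next lemma excludes this. Combined with Lemma~\ref{le:null} for $d_*=N^{1/3}$, it gives $\E\mu\le Ck^{-2/3}$ and completes the proof of Theorem~\ref{th:fixed}.

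\begin{lemma}
$\E\sum_{d_v>N^{1/3}}d_v\le Cp^{-3}N$.
\end{lemma}

\pf Give $v$ the weight $\chi_v=\min\{1,3\ln(1+d_v)/\ln N\}$ and let $h=A\chi$. Then $\av\chi=o(1)$ by concavity, and it suffices to bound the mean of $\av h=\av{d\chi}$. Let $r=\lceil6/p\rceil$, $a=16r^2$ and $L=60k$. Let $\psi(y)=(y+a)^r$ on $[-a,L]$, continued along its tangent for $y>L$. This function is increasing and convex, its slope $\dot\psi$ is bounded independently of $N$, and $\psi(y+1)\le2\psi(y)$ for $y\ge0$. The drift of $\sum_v\psi(h_v)$ has three parts. We move the edges with the weights frozen, and then update the weights.

\textit{Vertices other than $j$.} For $v\ne j$ the change is at most $\chi_j[A'_{jv}\dot\psi(h_v+1)-A_{jv}\dot\psi(h_v-1)]$. We have $\Pr(A'_{jv}=1)\le\bar A_{iv}+d_j/(N-1)$, and the term $\bar A_{iv}$ contributes $o(1)$ because $\E\chi_j(d_i+1)\le\av\chi(3k+1)$. Up to $o(1)$, the total is at most
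\[
\av h\av{\dot\psi(h+1)}-\av{h\dot\psi(h-1)}\le\av{h[\dot\psi(h+1)-\dot\psi(h-1)]}\le\tfrac14\av{\psi(h)} .
\]
The first step is Chebyshev's sum inequality. In the second, the bracket vanishes for $h>L+1$ and is otherwise at most $2r^2(h+a+1)^{r-2}$, while $(h+a+1)^r\le2(h+a-1)^r\le2\psi(h)$.

\textit{The vertex $j$.} Removing its old term gives $-\av{\psi(h)}$. Neighbors acquired outside $U$ in step 2, or by reattachment, have mean total weight $O(k\av\chi)=o(1)$. The remaining weight $Y$ arises by keeping each member of $S\cap U$ with probability $\theta$. That set has total weight $y\le\min(d_j,h_i+1)$. By Hoeffding's inequality the $L^r$ norm of $Y+a$ is at most $\theta y+a+C\sqrt{ry}$. This is at most $(1-p/2)(y-1+a)$ once $y\ge y_0=Cp^{-3}$. So for $d_j\le L$ the conditional mean of $\psi(Y)$ is at most $e^{-3}\psi(h_i)+\psi(y_0)$. The case $d_j>L$ has probability at most $1/60$, and there $\psi(Y)\le2\psi(h_i)$. Averaging over $i$, the new term is at most
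\[
3\big(e^{-3}+\tfrac1{30}\big)\av{\psi(h)}+\psi(y_0)+o(1)\le\tfrac14\av{\psi(h)}+\psi(y_0)+o(1).
\]

\textit{The weights.} At most $2d_j$ degrees change, each by one. Each such change alters $h$ by at most $3/\ln N$ in $\ell^1$ norm. The contribution is $o(1)$.

The mean drift is zero, so $\E\av{\psi(h)}\le2\psi(y_0)+o(1)\le\psi(2y_0+a)+o(1)$. Jensen's inequality gives $\E\av h\le2y_0+a+o(1)$.\eop

\section{The community structure at growing degree}\label{sec:grow}

As in Ref.~\cite{gh}, we now start from a uniformly random graph with $M$ edges.

\begin{theorem}\label{th:grow}
Fix $K>1$ and $0<\alpha<2/3$ with $1/\alpha$ not an integer. Let $k=N^{\alpha+o(1)}$, $1/\ln N\le p\le1$ and $N\ln^4N\le t\le N^K$. For large $N$, the graph after $t$ steps with the seceder rule satisfies
\[
\frac c{\sqrt{pk}}\le\E Q\le\frac C{\sqrt{pk}},\qquad\frac c{\sqrt k}\le\E Q^*\le\frac C{\sqrt k},
\]
where $c$ and $C$ are absolute constants. Moreover, except with probability smaller than any power of $1/N$, every vertex has eccentricity $\lceil1/\alpha\rceil$ at all times up to $N^K$.
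\end{theorem}

We study the \textit{neutral} chain, in which $i$ is uniform, and show in Sect.~\ref{sec:ties} that it coincides with the seceder chain. We write w.o.p.\ (with overwhelming probability) when the probability of failure is smaller than any power of $1/N$. All quantities whose means we need are polynomially bounded, so such failures do not affect them. The symbol $\tO$ hides powers of $\ln N$. Note that $\kappa=o(k^{-1/2})$.

We use Freedman's inequality in its scalar and matrix forms~\cite{tropp}. Let $X_s$ be $N\times N$ martingale differences with operator norm at most $R$. The probability that $\|\sum X_s\|\ge y$, while the sums of the conditional means of $X_sX_s^T$ and of $X_s^TX_s$ both have norm at most $W$, is at most $2N\exp[-y^2/(2W+2Ry/3)]$.

\subsection{The genealogy}

The pairs $(i_s,j_s)$ are now independent and uniform, as in the Moran model~\cite{moran}. Define
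\[
P_s=I-e_{j_s}e_{j_s}^T+\theta e_{j_s}e_{i_s}^T,\qquad L_s=P_t\cdots P_{s+1},\qquad z_s=L_s^T\one .
\]
Row $v$ of $L_s$ vanishes except at the ancestor $a_s(v)$ of $v$ at time $s$. There it equals $\theta^J$, where $J$ counts the \textit{jumps} of the lineage after time $s$, that is, the steps at which the ancestor was the rewired vertex.

We look back at most $n=NT_0$ steps, with $T_0=\lceil\ln^3N\rceil$, and all sums over $s$ run over this window. Each step is a jump of a given lineage independently with probability $1/N$. So w.o.p.\ every lineage has $\tO(1)$ jumps, and the entries of $L_{t-n}$ are smaller than any power of $1/N$. A family size $F$ moves up and down with equal probabilities, each at most $F/N$. Hence $\E[e^{yF'}\mid F]\le e^{(y+2y^2/N)F}$ for $0\le y\le1$, and iteration gives $\E e^{F/8T_0}\le2$. Thus w.o.p.\ the entries of $z_s$ and the norm of $L_s$ are $\tO(1)$.

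Let $T=(t-s)/N\le T_0$ and $z=z_s$, and let $n_T$ be the number of ancestors at time $s$. We claim that for $u\ne v$
\begin{equation}\label{eq:mom}
\begin{gathered}
\E n_T\le\frac{2N}{1+T},\qquad\E z_uz_v\le2e^{-pT},\qquad\E z_v^2\le(1+3T)e^{-pT},\\
\E z_u^2z_v^2\le C(1+T)^2e^{-pT}+N^{-10}.
\end{gathered}
\end{equation}
One step backward lowers $n_T$ by one with probability $n_T(n_T-1)/N^2$. By Jensen's inequality it raises $1/(\E n_T-1)$ by at least $N^{-2}$, which gives the first bound. The same step replaces $z$ by $z-z_je_j+\theta z_je_i$. For $X=\sum_vz_v^2$ and $Y=(\sum_vz_v)^2\le N^2$, the conditional means after the step obey
\[
\E Y'\le\Big(1-\frac pN\Big)Y,\qquad\E X'\le\Big(1-\frac pN\Big)X+\frac{2Y}{N^2},\qquad\E X'^2\le\Big(1-\frac pN\Big)X^2+5X .
\]
The last holds w.o.p., since $\E(X'-X)^2\le9X\max_vz_v^2/N$. Iteration and the symmetry between vertices give the other three bounds.

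\subsection{Concentration of the degrees}\label{sec:deg}

Let $r=\lceil200/\alpha\rceil$ and $|x|_r=\av{|x|^r}^{1/r}$. Let $\tau$ be the first time at which $|\delta|_r>k^{0.51}$. Before $\tau$ we have $\max_v|\delta_v|\le k^{0.52}$. We will show that $\tau>N^K$ w.o.p., and until then consider only steps up to $\tau$.

In a step, first reveal the numbers of errors in the two classes $U\setminus\{i\}$ and $V\setminus(U\cup\{j\})$. By symmetry, the errors are then independent uniform subsets of these classes. Let $\hat\beta+\hat\rho$ and $\hat\rho$ be the fractions of the classes that become adjacent to $j$. Let $\xi_v=A'_{jv}-\hat\beta A_{iv}-\hat\rho$ for $v\ne i,j$, and $\xi_i=\xi_j=0$. This vector has conditional mean zero, squared length at most $d_j$, and covariance at most $2\,\mathrm{diag}(A_{iv}+C\kappa)$. Counting the new neighbors gives $d_j=\hat\beta d_i+\hat\rho N+O(1)$. On average $O(k\kappa)$ reattached edges land in $U$, so Chernoff bounds give $\hat\beta=\theta+O(k^{-0.48})$ w.o.p.

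For $B=A-\kappa\one\one^T$ these relations yield
\begin{equation}\label{eq:rec}
B'=PBP^T+e_jg^T+ge_j^T,\qquad g=\xi+\frac{\delta_j-\theta\delta_i}N\one+(\hat\beta-\theta)Be_i+\zeta .
\end{equation}
The remainder $\zeta$ has entries $O(1)$ at $i$ and $j$, and $O(k^{0.04}/N)$ elsewhere. We claim that w.o.p.
\begin{equation}\label{eq:spec}
\|B_t\|\le k^{0.53}\qquad\text{for all }t\le\min(\tau,N^K).
\end{equation}

Iterate Eq.~(\ref{eq:rec}) from time $\max(0,t-n)$. For $t\ge n$ the initial term is negligible. Otherwise it has norm $\tO(\|B_0\|)=\tO(\sqrt k)$, by Freedman's inequality for independent edges followed by conditioning on their number. It remains to bound $\sum_s(L_se_{j_s})(L_sg_s)^T$. W.o.p.\ each vertex equals $i_s$ or $j_s$ for $\tO(1)$ steps of the window, and is adjacent to $i_s$ for $\tO(k)$ steps. A lineage visits $\tO(1)$ vertices, so
\begin{equation}\label{eq:line}
\sum_s\big[A_{s-1}(i_s,a_s(v))+\kappa\big]=\tO(k)\qquad\text{for all }v.
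\end{equation}
Away from $i$ and $j$ we have $|g_v-\xi_v|\le Ck^{-0.48}(A_{iv}+\kappa)$. The part of the sum that comes from $g-\xi$ therefore has absolute row and column sums $\tO(k^{0.52})$, and so norm $\tO(k^{0.52})$.

The part that comes from $\xi$ is a martingale given the genealogy, with differences of norm $\tO(\sqrt k)$. Its two variance sums are bounded by $\tO(k)\sum_s(L_se_{j_s})(L_se_{j_s})^T$ and by $\tO(1)\sum_sL_s\,\mathrm{diag}(A_{s-1}(i_s,\cdot)+\kappa)L_s^T$. Both matrices are nonnegative with row sums $\tO(k)$, by the bound on jumps and by Eq.~(\ref{eq:line}). This part has norm $\tO(\sqrt k)$, which proves Eq.~(\ref{eq:spec}).

Now let $f_i$ be the average of $\beta-\theta$ over $j$. Equation~(\ref{eq:row}) gives $|f_i|\le C(|\delta_i|+\av{|\delta|}+\sqrt k)/k$, so $|f|_r\le Ck^{-0.49}$. Let $\Delta=\delta'-\delta$. Then $\Delta_j=0$, and $\Delta_v=A'_{jv}-A_{jv}$ for $v\neq j$. Averaging Eq.~(\ref{eq:row}) over $i$ and $j$, we obtain
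\begin{equation}\label{eq:drift}
N\,\E[\Delta\mid A]=-p\delta+h,\qquad h_v=(Bf)_v-\av{Bf}+O(1).
\end{equation}
The term independent of $v$ is fixed by $\av\Delta=\av\delta=0$. The absolute row sums of $B$ are at most $3k$. By Eq.~(\ref{eq:spec}) and Riesz--Thorin interpolation, $B$ has norm at most $3k^{1-0.9/r}$ with respect to $|\cdot|_r$. Hence
\[
|h|_r\le Ck^{0.51-0.9/r},\qquad|h|_2\le Ck^{0.04}.
\]
Solve Eq.~(\ref{eq:drift}) with the integrating factor $(1-p/N)^{t-s}$. The initial value and the martingale part are $\tO(\sqrt k)$ in each coordinate, because $\Pr(\Delta_v\ne0)=O(\kappa)$. The term $h$ contributes at most $Ck^{0.51-0.9/r}/p$ to $|\delta|_r$. So $|\delta|_r=o(k^{0.51})$ at time $\min(\tau,N^K)$, and $\tau>N^K$ w.o.p.

An old neighbor of $j$ is a new neighbor with probability $O(\kappa)$, so $\E\sum_v\Delta_v^2=(2+o(1))k$. Also $\av{\delta h}=O(k^{0.55})$. Equation~(\ref{eq:drift}) then gives
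\begin{equation}\label{eq:var}
N\,\E\big[\av{\delta'^2}-\av{\delta^2}\big]=-2p\,\E\av{\delta^2}+(2+o(1))k .
\end{equation}
In particular $\E\av{\delta^2}\le2k/p$ up to time $N^K$.

\subsection{Eccentricities}\label{sec:ties}

Let $D=\lceil1/\alpha\rceil$, so that $\alpha(D-1)<1<\alpha D$. With all degrees below $2k$, a ball of radius $D-1$ has $o(N)$ vertices. All eccentricities are thus at least $D$.

For the converse, carry out each reattachment by giving the vertices fresh independent uniform labels in $[0,1]$ and choosing the $\ell$ non-neighbors with the smallest labels. W.o.p.\ $\ell\ge pk/2$ and fewer than $pk/2$ labels lie below $p\kappa/4$. Every vertex $v\neq j$ with such a label then ends up adjacent to $j$. Generate the initial graph likewise, from the $M$ pairs with the smallest labels. At a given time, assign to each pair its label from the latest rewiring of either end, or else its initial label. Given the sequence $(j_s)$, these labels are independent. So w.o.p.\ the network contains a random graph with independent edges of probability $p\kappa/4$.

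In that graph, Chernoff bounds give at least $(pk/8)^l$ vertices at distance $l\le D-1$ from any vertex. A vertex not yet reached has no neighbor in the last of these layers with probability at most $\exp(-N^{\alpha D-1+o(1)})$. Hence w.o.p.\ all eccentricities equal $D$ up to time $N^K$.

When all eccentricities are equal, the seceder rule draws $i$ uniformly. The two chains can therefore be coupled so that w.o.p.\ they agree up to time $N^K$.

\subsection{The lower bound}

The bounds on $\E Q^*$ follow from Lemma~\ref{le:null} with $d_*=2k$ and from Lemma~\ref{le:groups} with groups of size one. The latter also gives the lower bound on $\E Q$ for $p>10^{-4}$.

For smaller $p$, let $T=\lfloor1/(100p)\rfloor$ and $m=\lfloor T/100\rfloor$, and start the families at time $t-TN$. Split each family of size at least $m$ into groups with sizes in $[m,2m)$. By Eq.~(\ref{eq:mom}), on average at most $N/50$ vertices have no group, and they span at most $M/25$ edges.

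Call a pair \textit{discordant} if its entry of $\bar A$ differs from that of its ancestors at time $t-TN$. A step removes the discordant pairs at $j$, and creates at most those at $i$ plus one per error. As $i$ and $j$ are both uniform, the first two effects cancel on average. By Eq.~(\ref{eq:err}) a step has on average at most $3pk$ errors. So the mean number of discordant pairs at time $t$ is at most $3pkTN\le0.06M$.

Let $uv$ be an unsupported edge that is not discordant, with $u$ in a group $g$ and $v\notin g$. Then all non-edges in $g\times\{v\}$ are discordant, and they outnumber the edges there. There are thus at most two such edges per discordant pair. Altogether $\E H\ge M-M/25-0.18M-mN\ge M/2$, and Lemma~\ref{le:groups} gives $\E Q\ge c/\sqrt{pk}$.

\subsection{The upper bound}

We first remove the multiple of $\one$ from $g$ in Eq.~(\ref{eq:rec}). Let $w_0=\delta_0$, $w'=Pw+(\delta_j-\theta\delta_i)e_j$ and $Z=B-(w\one^T+\one w^T)/N$. Since $P\one=\one-pe_j$,
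\begin{equation}\label{eq:Z}
Z'=PZP^T+e_j\tilde g^T+\tilde ge_j^T,\qquad\tilde g=\xi-\frac pNPw+(\hat\beta-\theta)Be_i+\zeta .
\end{equation}
Let $\|Z\|_\square$ be the maximum of $x^TZy$ over $x,y\in[-1,1]^V$. For $x=\sigma-\av\sigma\one$ we have $x^TAx=x^TZx$, so Eq.~(\ref{eq:q}) gives $Q\le4\|Z\|_\square/kN$. It suffices to prove
\begin{equation}\label{eq:goal}
\E\|Z_t\|_\square\le CN\sqrt{k/p}.
\end{equation}
Iterate Eq.~(\ref{eq:Z}) over the last $n$ steps. The initial term is negligible, and $\zeta$ contributes $\tO(Nk^{0.04})$. We bound the contributions of the other three terms to $\sum_s(L_se_{j_s})(L_s\tilde g_s)^T$.

\textit{The term $\xi$.} Divide the steps by their age $(t-s)/N$ into ranges $[T,2T+1)$, where $T+1=1,2,4,\dots$. In one range, $x$ and $y$ enter only through $L_{t-TN}^Tx$ and $L_{t-TN}^Ty$. These lie in the box whose half-widths are the entries of $z_{t-TN}$, so it is enough to maximize over at most $4^{n_T}$ pairs of corners. Given the genealogy, each pair defines a martingale $\mathcal M=\sum_sx_s(j_s)\,y_s^T\xi_s$, with $|x_s|,|y_s|\le z_s$ entrywise.

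Let $\nu_v$ be the fraction of errors in the class of $v$, and $\nu_i=\nu_j=0$. The exponential moment of a sum sampled without replacement is at most that of the sum sampled with replacement~\cite[Theorem 4]{hoef}. With $e^b\le1+b+b^2$, this gives the conditional bound $\E e^{b^T\xi}\le\exp\sum_v\nu_vb_v^2$ for $b\in[-1,1]^V$. Therefore, given a genealogy with all $z_s=\tO(1)$,
\[
\E e^{\Lambda\mathcal M-\Lambda^2W}\le1,\qquad W=\sum_sz_s(j_s)^2\sum_v\nu_{s,v}z_s(v)^2,\qquad\Lambda=\frac{(1+pT)^2}{(1+T)^2\sqrt{pk}} .
\]
As $W$ is the same for all corners, Jensen's inequality gives $\E\max\mathcal M\le\Lambda^{-1}\E n_T\ln4+\Lambda\E W$.

The vector $z_s$ is independent of the first $s$ steps, and $\E\sum_v\nu_v\le3pk$. By Eq.~(\ref{eq:mom}), $\E W\le CNpk(1+T)^3e^{-pT}+o(1)$. The range thus contributes at most
\[
CN\sqrt{pk}\,\frac{1+T}{(1+pT)^2}+o(1).
\]
The sum over the ranges is at most $CN\sqrt{k/p}$.

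\textit{The term $Pw$.} The vector $\gamma=\delta-w$ obeys $\gamma_0=0$ and $\gamma'=P\gamma+\Delta$. Since $\Delta_j=0$, Eq.~(\ref{eq:drift}) gives
\[
N\,\E\big[\av{\gamma'^2}-\av{\gamma^2}\big]\le\E\big[-p\av{\gamma^2}+2\av{\gamma(h-p\delta)}\big]+2k\le-\frac p2\E\av{\gamma^2}+Ck .
\]
Hence $\E\av{\gamma^2}$ and $\E\av{w^2}$ are at most $Ck/p$. Step $s$ contributes at most $(p/N)z_s(j_s)\sum_vz_s(v)|(P_sw_{s-1})_v|$. By independence and Eq.~(\ref{eq:mom}), this has mean at most $Cp\,e^{-p(t-s)/N}\sqrt{k/p}$. The sum over $s$ is at most $CN\sqrt{k/p}$.

\textit{The term $Be_i$.} With $y_s=L_s^Ty$, its contribution is at most
\begin{equation}\label{eq:last}
\tO(k^{-0.48})\max_y\sum_s|y_s^TB_{s-1}e_{i_s}| .
\end{equation}
Cut the window into $\tO(k^{1/3})$ stretches of at most $n_1=\lceil Nk^{-1/3}\rceil$ steps. Consider a stretch that starts from time $s_0$, and let $\mathcal I$ be the set of all its $i_s$ and $j_s$. With probability $O(k^{-1/3})$ the vertex $i_s$ has occurred earlier in the stretch, and we then bound its term by $\tO(k)$.

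Otherwise $y_s=y_{s_0}$ and $B_{s-1}e_{i_s}=B_{s_0}e_{i_s}$ outside $\mathcal I$. Uniformly in $y$, the term then differs from $|(B_{s_0}y_{s_0})_{i_s}|$ by at most
\[
\tO(1)\sum_{v\in\mathcal I}\big[A_{s-1}(i_s,v)+A_{s_0}(i_s,v)+\kappa\big].
\]
This has mean $\tO(n_1\kappa)=\tO(k^{2/3})$, because whichever of $i_s$ and $v$ is drawn later is uniform and independent of the other and of both graphs. The $i_s$ in question are distinct. By the Cauchy--Schwarz inequality and Eq.~(\ref{eq:spec}), the values $|(B_{s_0}y_{s_0})_{i_s}|$ therefore add up to $\tO(\sqrt{n_1N}\,k^{0.53})$ in each stretch. So the maximum in Eq.~(\ref{eq:last}) has mean $\tO(Nk^{0.7})$, and the whole contribution is $o(N\sqrt k)$.

This proves Eq.~(\ref{eq:goal}) and Theorem~\ref{th:grow}.\eop

\section{Other structural characteristics}

Two more of the quantities simulated in Ref.~\cite{gh} can now be calculated. We keep the assumptions of Theorem~\ref{th:grow}.

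\subsection{Degree distribution}

The recursion~(\ref{eq:var}) relaxes on a scale of $N/p$ steps. For $t\ge N\ln^4N$ it gives
\begin{equation}
\E\av{(d-k)^2}=(1+o(1))\,\frac kp .
\end{equation}
The variance exceeds the Poisson value by the factor $1/p$.

\subsection{Clustering coefficient}

Let $p<1$ be fixed and $\alpha<1/2$. If $v$ lies in $\phi_v$ triangles, the clustering coefficient is $\mathcal C=2\av\phi/\av{d(d-1)}$.

A step destroys $\av\phi$ triangles on average and creates one for each edge inside the new $\Gamma(j)$. The set $U$ spans on average $(1+o(1))(\av\phi+k)$ edges, and each keeps both ends with probability $\theta^2+o(1)$. There are $O(k^2)$ edges with one end in $U$, each of which is included with probability $O(\kappa)$. The other edges are included with probability $O(\kappa^2)$. These two kinds give $O(k^3/N)=o(k)$ triangles. Hence
\[
\frac N3\,\E\big[\av{\phi'}-\av\phi\big]=-(1-\theta^2+o(1))\,\E\av\phi+(\theta^2+o(1))k ,
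\]
and after relaxation
\begin{equation}
\E\,\mathcal C=(1+o(1))\,\frac{2(1-p)^2}{p(2-p)\,k}.
\end{equation}

\section{Summary and conclusions}

We have proved that the networked seceder model passes the conditional uniform graph test by a margin that diverges as $p\to0$. At large fixed degree the ratio $\E Q/\E Q^*$ is at least of order $\sqrt{\ln(1/p)}$, for every way of choosing one agent out of three. At the growing degrees of Theorem~\ref{th:grow} the ratio is of exact order $p^{-1/2}$. There $Q\sqrt k$ is the quantity to compare between networks of different density.

The proofs also identify the cause. Copying creates groups of agents with nearly the same neighbors, and groups of size $m$ raise the modularity by a factor $\sqrt m$. Under neutral copying $m$ is of order $1/p$. A preference for peripheral agents is not needed, and in the regime of Theorem~\ref{th:grow} it has no effect at all.

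The results are asymptotic, and our constants do not reach the simulated values $k=6$ and $p=0.1$. They concern the true maximum of the modularity, which the greedy algorithm used in Ref.~\cite{gh} bounds from below. Whether the law $(pk)^{-1/2}$ also holds for the seceder rule at fixed degree remains open.

\begin{thebibliography}{99}

\bibitem{aks} V.~Agdur, N.~Kam\v{c}ev, and F.~Skerman, \textit{Universal lower bound for community structure of sparse graphs}, e-print arXiv:2307.07271.

\bibitem{bdif} G.~Bianconi, R.~K. Darst, J.~Iacovacci, and S.~Fortunato, \textit{Triadic closure as a basic generating mechanism of communities in complex networks}, Phys. Rev. E \textbf{90} (2014), art.~no.\ 042806.

\bibitem{bdl} F.~Bienvenu, F.~D\'ebarre, and A.~Lambert, \textit{The split-and-drift random graph, a null model for speciation}, e-print arXiv:1706.01015.

\bibitem{dey} P.~S. Dey, N.~Maitra, J.~M. Manthripragada, and G.~Terlov, \textit{Uniform duplication-divergence random graphs I: Degrees and local limits}, e-print arXiv:2611.00123.

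\bibitem{sec} P.~Dittrich, F.~Liljeros, A.~Soulier, and W.~Banzhaf, \textit{Spontaneous group formation in the seceder model}, Phys. Rev. Lett. \textbf{84} (2000), pp.~3205-3208.

\bibitem{gw} M.~X. Goemans and D.~P. Williamson, \textit{Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming}, J. ACM \textbf{42} (1995), pp.~1115-1145.

\bibitem{gh} A.~Gr\"onlund and P.~Holme, \textit{The networked seceder model: Group formation in social and economic systems}, e-print cond-mat/0312010; Phys. Rev. E \textbf{70} (2004), art.~no.\ 036108.

\bibitem{gsa} R.~Guimer\`a, M.~Sales-Pardo, and L.~A.~N. Amaral, \textit{Modularity from fluctuations in random graphs and complex networks}, Phys. Rev. E \textbf{70} (2004), art.~no.\ 025101.

\bibitem{hoef} W.~Hoeffding, \textit{Probability inequalities for sums of bounded random variables}, J. Am. Stat. Assoc. \textbf{58} (1963), pp.~13-30.

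\bibitem{ia} A.~Ilany and E.~Ak\c{c}ay, \textit{Social inheritance can explain the structure of animal social networks}, Nat. Commun. \textbf{7} (2016), art.~no.\ 12084.

\bibitem{ms} C.~McDiarmid and F.~Skerman, \textit{Modularity of Erd\H{o}s-R\'enyi random graphs}, Random Struct. Algorithms \textbf{57} (2020), pp.~211-243.

\bibitem{survey} C.~McDiarmid and F.~Skerman, \textit{Modularity and random graphs}, e-print arXiv:2509.22066.

\bibitem{mckay} B.~D. McKay, \textit{Subgraphs of random graphs with specified degrees}, Congr. Numer. \textbf{33} (1981), pp.~213-223.

\bibitem{moran} P.~A.~P. Moran, \textit{Random processes in genetics}, Proc. Cambridge Philos. Soc. \textbf{54} (1958), pp.~60-71.

\bibitem{ng} M.~E.~J. Newman and M.~Girvan, \textit{Finding and evaluating community structure in networks}, Phys. Rev. E \textbf{69} (2004), art.~no.\ 026113.

\bibitem{rst} E.~R\"aty, B.~Sudakov, and I.~Tomon, \textit{Positive discrepancy, MaxCut, and eigenvalues of graphs}, e-print arXiv:2311.02070.

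\bibitem{rb} J.~Reichardt and S.~Bornholdt, \textit{When are networks truly modular?}, Physica D \textbf{224} (2006), pp.~20-26.

\bibitem{rs} K.~Rybarczyk and M.~Sulkowska, \textit{Modularity of preferential attachment graphs}, e-print arXiv:2501.06771.

\bibitem{tropp} J.~A. Tropp, \textit{Freedman's inequality for matrix martingales}, Electron. Commun. Probab. \textbf{16} (2011), pp.~262-270.

\bibitem{vaz} A.~Vazquez, \textit{Emergence of network communities driven by local rules}, e-print arXiv:2501.17042.

\end{thebibliography}
\end{document}
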